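# Discreteness of non-scattering wave numbers with a sign-changing contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider scattering by a penetrable inclusion $\Omega\subset\mathbb R^d$, $d\ge2$, whose contrast $q$ may vanish and change sign on $\partial\Omega$. Near the boundary points where $q$ has no uniform sign, we assume that $\partial\Omega$ and $q$ are real analytic and that $q\not\equiv0$. No condition is imposed on the order or on the geometry of the zeros of $q$, and elsewhere $q$ is only bounded. We prove that the non-scattering wave numbers form a discrete set. Counted with multiplicity, those smaller than $R$ number $O(R^d)$, which is the optimal order. In particular, the far field operator of every non trivial analytic inclusion is injective with dense range outside a discrete set of wave numbers. The proof rests on an estimate in a complex neighbourhood of the boundary, where one can go round the zeros of $q$.

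## 1 Introduction

An inclusion placed in a homogeneous medium usually reveals itself by scattering the waves which hit it. At certain wave numbers, however, some incident wave may pass through it and leave no trace. Several reconstruction methods break down at these wave numbers, so one would like to know that they are exceptional [5, 11]. Since the material is precisely what one does not know, it is desirable to establish this without deciding in advance where it is faster or slower than the background.

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected open set with Lipschitz boundary and outward unit normal $\nu$. The inclusion is described by a real valued $n\in \mathrm L^\infty(\Omega)$ with $\operatorname{ess\,inf}n>0$, extended by $1$ outside $\Omega$. Its contrast is $q:=n-1$. If the incident field $w$ is not scattered, then $w$ and the total field $u$ solve the interior transmission problem

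$$\left|\begin{array}{l}(u,w)\in \mathrm L^2(\Omega)\times \mathrm L^2(\Omega),\qquad u-w\in \mathrm H^2_0(\Omega),\\ \Delta u+k^2nu=0\quad\text{and}\quad\Delta w+k^2w=0\quad\text{in }\Omega.\end{array}\right.\tag{1}$$

The $k\in\mathbb C\setminus\{0\}$ for which (1) has a non zero solution are the transmission eigenvalues. An incident field has a further property, which (1) forgets: it solves the Helmholtz equation across $\partial\Omega$.

**Definition 1.1.** *For an open set $\mathcal U\subset\mathbb R^d$, let $\mathcal E_k(\mathcal U)$ be the space of solutions $(u,w)$ of (1) such that $w$ extends to a solution of $\Delta w+k^2w=0$ in $\Omega\cup\mathcal U$. When $\mathcal U\supset\overline\Omega$, the $k>0$ such that $\mathcal E_k(\mathcal U)\ne\{0\}$ are called non-scattering wave numbers (for sources outside $\mathcal U$).*

Plane waves and Herglotz waves correspond to $\mathcal U=\mathbb R^d$.

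Discreteness of non-scattering wave numbers is usually deduced from that of transmission eigenvalues. The latter was proved in [10, 22] when $q$ has a uniform sign in $\Omega$, and by Sylvester [26] when this holds only near $\partial\Omega$ (see also [17, 21]). Contrasts which tend to zero at a definite rate along the boundary, while keeping their sign, are treated in [14, 19, 24, 27]. When $1/q$ is bounded, (1) is a fourth order problem with principal part $\Delta(q^{-1}\Delta\,\cdot)$. Chesnel [9] showed that this operator is Fredholm if $q$ has a uniform sign near $\partial\Omega$, and that it can fail to be so if the sign changes on $\partial\Omega$. A similar failure occurs for contrasts in the principal part [2]. To our knowledge, all published discreteness theorems for (1) require $q$ to keep its sign near each component of the boundary. Removing the conditions on the contrast is described as a long standing open problem in the survey [7].

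Other works exploit the extension property of $w$. Corners scatter [1, 12]. If $n$ is analytic and $w$ is not scattered, the boundary must be analytic near each of its points where $qw\neq0$ [6, 23]. Analytic inclusions are therefore the natural place to look for non-scattering. For a constant index, obstructions and finiteness results are obtained in [16, 28, 29] for particular shapes or incident waves. Finite sets of directions are studied in [3].

Our goal is to prove discreteness of the non-scattering wave numbers with no sign condition. Theorem 3.1 states that

$$\sum_{0<|k|\le R}\dim\mathcal E_k(\mathcal U)\le C(1+R)^d\tag{2}$$

as soon as $\partial\Omega$ and $q\not\equiv0$ are analytic near the boundary points where $q$ has no uniform sign, and $\mathcal U$ contains these points. The zero set of $q$ may be singular and of any multiplicity. When there is no such point, we recover Sylvester's theorem.

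Let us describe the method. The obstruction comes from the zeros of $q$ on $\partial\Omega$, where (1) is not elliptic. We continue the fields to a complexification of the boundary. There, the maximum principle on small analytic discs bounds the fields near the zeros of $q$ by their values away from these zeros. The delicate point is to find a bounded region which contains all the discs that it needs. This is possible because a well chosen disc of radius $r$ leaves a complex tube only by $O(r^2)$, whereas ellipticity allows one to enlarge the tube by a multiple of $r$ along the boundary of the disc.

Several tools are borrowed. The triangular system below and its estimate at large imaginary $k$ come from [26, 17]. The Cauchy–Kovalevskaya theorem is used for non-scattering in [6, 23]. The complex part of the argument is inspired by the continuation theorems of Hartogs and Zerner [30], the proof of an estimate by rescaling follows the pattern of [25], and the final volume argument is that of Carl and Triebel [8].

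The text is organized as follows. In Section 2 we treat the simpler region where $q$ has a sign. In Section 3 we state and prove the main theorem. In Section 4 we apply it to the far field operator and to photoacoustic tomography, and we check that analyticity cannot be replaced by smoothness. Throughout, $\|\cdot\|_G$ and $(\cdot,\cdot)_G$ denote the norm and the inner product of $\mathrm L^2(G)$.

## 2 Estimates where the contrast has a constant sign

Let $\Sigma$ be the set of points of $\partial\Omega$ which have no neighbourhood $B$ such that $\operatorname{ess\,inf}_{B\cap\Omega}q>0$ or $\operatorname{ess\,sup}_{B\cap\Omega}q<0$. This set is compact. We fix an open set $\mathcal U\supset\Sigma$.

To $(u,w)\in\mathcal E_k(\mathcal U)$, $k\ne0$, we associate $X=(v,w)$ with $v:=k^{-2}(u-w)\in \mathrm H^2_0(\Omega)$. Then $\mathcal LX=k^2X$, where

$$\mathcal L(v,w):=\big(-n^{-1}(\Delta v+qw),\,-\Delta w\big).$$

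Let $\mathcal V$ be the space of finite linear combinations of all these eigenvectors. It is invariant under $\mathcal L$. For $X=(v,w)\in\mathcal V$ and $\tau\ge1$, we always write $Y=(f,g):=X+\tau^{-2}\mathcal LX\in\mathcal V$. Thus

$$\left|\begin{array}{rcl}-\Delta v+\tau^2nv-qw&=&\tau^2nf\\ -\Delta w+\tau^2w&=&\tau^2g.\end{array}\right.\tag{3}$$

For $G\subset\Omega$, set $|X|_G:=\tau^2\|v\|_G+\|w\|_G$. The next statement is a localized form of the estimates of [26, 17].

**Proposition 2.1.** *Let $\mathcal O$ be an open neighbourhood of $\Sigma$. There are $\chi_0\in\mathscr C_0^\infty(\Omega)$ and $C>0$ such that, for all $\tau\ge1$ and $X\in\mathcal V$, with $S:=|X|_\Omega+|Y|_\Omega$,*

$$\tau\|\nabla v\|_\Omega+\tau^{-1}\|\nabla(\chi_0w)\|_\Omega\le CS,\tag{4}$$

$$|X|_\Omega^2\le C\big(|X|^2_{\mathcal O\cap\Omega}+|X|_\Omega|Y|_\Omega+S^2/\tau\big),\tag{5}$$

$$\|w\|_\Omega^2\le C\Big(|X|^2_{\mathcal O\cap\Omega}+\big(\tau^2\|v\|_\Omega+\tau^2\|f\|_\Omega+\|\chi_0w\|_\Omega\big)S+S^2/\tau\Big).\tag{6}$$

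*Proof.* Choose real functions $\chi_0\in\mathscr C_0^\infty(\Omega)$ and $\chi_\pm\in\mathscr C_0^\infty(\mathbb R^d)$ such that $\pm q\ge c>0$ in $\Omega\cap\operatorname{supp}\chi_\pm$ and $\chi_0^2+\chi_+^2+\chi_-^2\ge1$ on $\overline\Omega\setminus\mathcal O$. Set
$$V=\tau^2v,\qquad F=\tau^2f,\qquad D=1-\tau^{-2}\Delta,\qquad E=|X|_\Omega|Y|_\Omega+S^2/\tau.$$
System (3) reads $DV=q(w-V)+nF$ and $Dw=g$. Hence $\tau^{-2}\|\nabla V\|^2_\Omega\le(DV,V)_\Omega\le CS^2$, and

$$\tau^{-2}\|\nabla(\chi_0w)\|_\Omega^2+\|\chi_0w\|_\Omega^2=\operatorname{Re}(g,\chi_0^2w)_\Omega+\tau^{-2}\|w\nabla\chi_0\|_\Omega^2\le CE.\tag{7}$$

This proves (4).

Let $\chi$ be one of the three cut-off functions. Since $\chi^2V\in \mathrm H^2_0(\Omega)$, we can test both equations against it. By (4), $D(\chi^2V)-\chi^2DV$ has norm $O(S/\tau)$. We obtain

$$\int_\Omega\chi^2q\,w\,\overline{(w-V)}=(g,\chi^2V)_\Omega-(w,\chi^2nF)_\Omega+O(S^2/\tau),\tag{8}$$

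$$\int_\Omega\chi^2\big(\tau^{-2}|\nabla V|^2+|V|^2\big)=\int_\Omega\chi^2q\,(w-V)\overline V+O(E).\tag{9}$$

Identity (8) with $\chi=\chi_\pm$ gives (6). Its right hand side is also $O(E)$. Combining (9) with the conjugate of (8), and then with (8) itself, we find

$$\int_\Omega\chi_+^2\big(|V|^2+q|w-V|^2\big)\le CE,\qquad\int_\Omega\chi_-^2\big(n|V|^2-q|w|^2\big)\le CE.$$

Finally, (9) gives $\int_\Omega\chi_0^2n|V|^2\le C\|\chi_0w\|_\Omega\|\chi_0V\|_\Omega+CE$, so that $\|\chi_0V\|_\Omega^2\le CE$ by (7). Adding these bounds yields (5). □

## 3 Contrasts which vanish or change sign on the boundary

### 3.1 Discreteness and counting

We work under the following condition.

$(\mathscr H_q)$ Each point of $\Sigma$ is the centre of a ball $B$ such that $\partial\Omega\cap B$ is a real analytic hypersurface, and $q$ coincides a.e. in $\Omega\cap B$ with a real analytic function on $B$ which is not identically zero.

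This condition holds for every $n\not\equiv1$ which is analytic on $\overline\Omega$, provided that $\partial\Omega$ is analytic.

**Theorem 3.1.** *Assume $(\mathscr H_q)$, and let $\mathcal U$ be an open set containing $\Sigma$. There is $C>0$ such that (2) holds for all $R>0$, the sum being taken over complex $k$. In particular, each $\mathcal E_k(\mathcal U)$, $k\neq0$, has finite dimension, and every bounded subset of $\mathbb C$ contains only finitely many $k\neq0$ with $\mathcal E_k(\mathcal U)\ne\{0\}$.*

**Remark 3.1.** *The exponent $d$ is optimal. For a homogeneous ball, the real transmission eigenvalues are non-scattering wave numbers, and their counting function is of order $R^d$ [20].*

**Remark 3.2.** *When $\Sigma=\emptyset$ we may take $\mathcal U=\emptyset$, and the theorem covers all transmission eigenvalues. When $\Sigma\ne\emptyset$, it says nothing about those whose eigenfunctions do not extend across $\Sigma$. Such eigenfunctions are not incident fields. The constant $C$ depends on $\mathcal U$. If $\mathcal U$ is allowed to vary with $k$, the theorem gives a countable set.*

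In view of (5), we have to control $X$ near $\Sigma$. In §§3.2–3.4 we suppose $\Sigma\ne\emptyset$. Otherwise, the sets $\mathcal R$ and $\mathcal O$ defined below are taken empty, and one goes directly to §3.5.

### 3.2 Extension of the fields to a complex collar

Near $\Sigma$, the signed distance to $\partial\Omega$ is analytic. The zero set of its holomorphic extension is a complex hypersurface in a neighbourhood of $\Sigma$ in $\mathbb C^d$. Let $\Gamma$ be a small open neighbourhood of $\Sigma$ in this hypersurface, each component of which meets $\Sigma$.

If $\Gamma$ and $\rho_0\le1$ are small enough, the formula $x=z-\rho\,\nu(z)$ defines holomorphic coordinates $(z,\rho)\in\Gamma\times\{|\rho|<\rho_0\}$. Near $\Sigma$, the points of $\Omega$ are those for which $z$ is real and $\rho>0$. In these coordinates,

$$\Delta=\partial_\rho^2+\beta(z,\rho)\partial_\rho+P(z,\rho,\partial_z),\qquad q=\rho^{\,j}q_0(z,\rho).$$

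All the coefficients are holomorphic. The integer $j\ge0$ is constant on each component of $\Gamma$, and is chosen so that $q_0(\cdot,0)$ does not vanish identically there. We denote by $\mathsf g_{z,\rho}(\partial_z)$ the second order part of $P$. For real $z$, the quadratic form $\mathsf g_{z,0}$ is the complex bilinear extension of the Euclidean metric on the covectors of $\partial\Omega$. Define

$$Z:=\{z\in\Gamma\mid q_0(z,0)=0\}.$$

By continuity, a real point of $\Gamma$ belongs to $\Sigma$ if and only if $q$ vanishes there. Thus $n=1$ on $\Sigma$, and $Z\cap\mathbb R^d\subset\Sigma$.

**Lemma 3.1.** *One can choose $\Gamma$ and $\rho_0$ so that, for all $(v,w)\in\mathcal V$, the functions $w$ and $v/\rho^{\,j+2}$ extend holomorphically to $\Gamma\times\{|\rho|<\rho_0\}$.*

*Proof.* Let $(u,w)\in\mathcal E_k(\mathcal U)$ and $p\in\Sigma$. We need a neighbourhood which does not depend on $k$, so we add a variable $t$. The function $e^{kt}w(x)$ is harmonic in $\mathcal U\times\mathbb R$. It therefore extends holomorphically to a complex ball centred at $(p,0)$ whose radius depends only on $\operatorname{dist}(p,\partial\mathcal U)$.

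Let $U$ solve $\Delta U+n\,\partial_t^2U=0$ with the Cauchy data of $e^{kt}w$ on $\partial\Omega\times\mathbb R$, where $n$ now denotes the analytic extension. For a linear analytic equation and a non characteristic analytic hypersurface, the Cauchy–Kovalevskaya theorem provides a holomorphic solution in a neighbourhood which depends only on the equation, the hypersurface and the domain of holomorphy of the data [15, §9.4]. None of these depends on $k$ or $w$.

Extend $e^{kt}u-U$ by zero outside $\Omega\times\mathbb R$. Near $(p,0)$, this function is in $\mathrm H^2$ and solves an elliptic equation with analytic coefficients. It is analytic, hence zero. So $U(\cdot,0)$ extends $u$.

By compactness of $\Sigma$, and after reducing the radii, these local extensions fit together in a fixed complex neighbourhood of $\Sigma$. Finally, $v=\partial_\rho v=0$ at $\rho=0$ and $\Delta v+k^2nv=-\rho^{\,j}q_0w$. A Taylor expansion in $\rho$ shows that $\rho^{\,j+2}$ divides $v$. □

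By analytic continuation, (3) holds in this collar. From now on, $\rho$ is real and nonnegative.

### 3.3 Going round the zeros of the contrast

Set $\varepsilon:=1/20$. Take $s_\Sigma\in\mathscr C^\infty(\mathbb R^d)$ which is nonnegative, vanishes exactly on $\Sigma$ and satisfies $|\nabla s_\Sigma|\le1$. On $\Gamma$, define

$$\phi(z):=|\operatorname{Im}z|+\varepsilon s_\Sigma(\operatorname{Re}z).$$

For small $\delta>0$ the sets $\{\phi\le3\delta\}$ are compact in $\Gamma$, and they shrink to $\Sigma$ as $\delta\to0$. Distances are measured in $\mathbb C^d$. For a real function $\varphi$ on $\Gamma$, we denote by $\partial\varphi$ the complex linear form such that $d\varphi=2\operatorname{Re}\partial\varphi$.

**Lemma 3.2.** *For almost every small $\delta>0$, there are a compact set $K\subset\Gamma\setminus Z$ and an open neighbourhood $Z'$ of $Z\cap\{\phi\le\delta\}$ in $\Gamma$, with $\overline{Z'}\cap K=\emptyset$, such that*

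$$\phi<\delta+\varepsilon\operatorname{dist}(\cdot,Z)\quad\text{and}\quad\operatorname{dist}(\cdot,Z)\le\delta\qquad\text{on }K,\tag{10}$$

$$\sup_{Z'}|F|\le\max_K|F|\qquad\text{for every holomorphic function }F\text{ on }\Gamma.\tag{11}$$

*If $Z\cap\{\phi\le\delta\}$ is empty, we take $K=Z'=\emptyset$.*

*Proof.* We write $q_0$ for $q_0(\cdot,0)$.

⋆ CHOICE OF $\delta$. Fix a countable atlas of $\Gamma$. In each chart and for each finite family of multi-indices $\alpha_1,\dots,\alpha_r$, consider the set of non real points where the $\partial^{\alpha_1}q_0,\dots,\partial^{\alpha_r}q_0$ vanish and have independent differentials. These sets form a countable family of complex submanifolds, on each of which $\phi$ is smooth. By Sard's theorem, almost every $\delta$ is a regular value of the restriction of $\phi$ to every one of them. We fix such a $\delta$.

⋆ CHOICE OF A DIRECTION. Let $z_0\in Z$ with $\phi(z_0)\le\delta$. In a chart of the atlas, let $Q$ be the first non zero homogeneous term of the Taylor series of $q_0$ at $z_0$, and let $l\ge1$ be its degree. We claim that there is a vector $e$ such that

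$$Q(e)\ne0,\qquad\text{and}\qquad\partial\phi(z_0)e=0\ \text{ if }\phi(z_0)=\delta.\tag{12}$$

Pick $e_1$ with $Q(e_1)\ne0$. If $\phi(z_0)<\delta$, take $e=e_1$.

If $\phi(z_0)=\delta$, then $z_0$ is not real, because $\phi$ vanishes on $Z\cap\mathbb R^d$. The functions $\partial^\alpha q_0$ with $|\alpha|=l-1$ vanish at $z_0$. The common kernel of their differentials at $z_0$ is

$$I=\{e_0\mid \partial_{e_0}Q\equiv0\}.$$

A maximal subfamily with independent differentials defines one of our submanifolds. It contains $z_0$ and has tangent space $I$ there. Since $\delta$ is a regular value, there is $e_0\in I$ with $\partial\phi(z_0)e_0\ne0$. The polynomial $Q$ is invariant under translation along $e_0$. Hence $e=e_1-c\,e_0$ satisfies (12) for a suitable $c\in\mathbb C$. (For $d=2$, we have $I=\{0\}$, and the argument shows that this case does not occur.)

⋆ THE DISCS. Consider $\gamma(t)=z_0+te$ in the chart, for $t\in\mathbb C$ with $|t|\le r$. As $Q(e)\ne0$, there is $c>0$ such that $q_0(z_0+te')\ne0$ when $|e'-e|\le c$ and $0<|t|\le c$. Therefore, for small $r$ and $|t|=r$,
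$$c'r\le\operatorname{dist}(\gamma(t),Z)\le Cr$$
with $c'>0$. On the other hand, (12) gives $\phi(\gamma(t))\le\delta+Cr^2$. For $r$ small enough, both inequalities in (10) thus hold strictly on the circle $|t|=r$.

They remain true on the compact set swept by sufficiently small translates of this circle, and this set does not meet $Z$. By the maximum principle on the translated discs, the maximum of $|F|$ on it bounds $|F|$ in a neighbourhood of $z_0$. Finitely many such neighbourhoods cover the compact set $Z\cap\{\phi\le\delta\}$. We take for $K$ the union of the corresponding compact sets, and for $Z'$ a small enough neighbourhood of $Z\cap\{\phi\le\delta\}$. □

Fix a small $\delta\le1/4$ as in Lemma 3.2. Mollify $(\min(\operatorname{dist}(\cdot,Z),\delta)-r)_+$ at the scale $r/2$. For small $r$, by (10), we obtain $s_Z\in\mathscr C^\infty(\mathbb C^d)$ such that
$$0\le s_Z\le\delta,\qquad|\nabla s_Z|\le1,\qquad s_Z=0\text{ on }Z,\qquad\phi<\delta+\varepsilon s_Z\text{ on }K.$$
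If $K=\emptyset$, take $s_Z=0$. We shall work in the region

$$\mathcal R:=\{(z,\rho)\in\Gamma\times[0;\rho_0)\mid\ell(z,\rho)>0\},\qquad\ell(z,\rho):=\delta-\phi(z)+\varepsilon s_Z(z)-\varepsilon\rho.$$

Its closure is contained in $\{\phi+\varepsilon\rho\le2\delta\}$, and is compact in $\Gamma\times[0;\rho_0)$ for small $\delta$. Notice that $\ell\le1/2$.

**Lemma 3.3.** *If $\delta$ is small enough, then on $\overline{\mathcal R}$,*

$$\operatorname{Re}n\ge1/2,\qquad\text{and}\qquad\operatorname{Re}\mathsf g_{z,\rho}(2i\,\partial\ell)\ge1/2\ \text{ where }\operatorname{Im}z\ne0.\tag{13}$$

*Proof.* As $\delta\to0$, the set $\overline{\mathcal R}$ shrinks to $\Sigma\times\{0\}$, where $n=1$. This gives the first inequality.

Let $e=\operatorname{Im}z/|\operatorname{Im}z|$. The form $2i\,\partial\ell$, taken in the variable $z$, differs from $\zeta\mapsto-e\cdot\zeta$ by a form of norm at most $2\varepsilon$. Both $z$ and $\overline z$ belong to the complexified boundary. Hence, when $z$ tends to a point of $\Sigma$, every limit of $e$ is a real unit vector tangent to $\partial\Omega$. Every limit of $\operatorname{Re}\mathsf g_{z,\rho}(2i\,\partial\ell)$ is therefore at least $1-4\varepsilon-4\varepsilon^2>1/2$, whatever the choice of $s_Z$. We conclude by compactness. □

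The number $\delta$ is now fixed. Choose $\rho_1>0$ such that $K\times[0;\rho_1]\subset\mathcal R$. Since $\overline{Z'}\cap K=\emptyset$, there is a smooth function $\kappa=\kappa(z)$ with

$$\kappa\ge4/\delta\ \text{ on }\Gamma,\qquad\kappa=4/\delta\ \text{ on }Z',\qquad\kappa\ell\ge4/\delta\ \text{ on }K\times[0;\rho_1].\tag{14}$$

Finally, $\ell\ge\delta$ on $\Sigma\times\{0\}$. We fix a real open neighbourhood $\mathcal O$ of $\Sigma$ such that $\mathcal O\cap\Omega\subset\{\ell>\delta/2\}$. Then $\kappa\ell\ge2$ on $\mathcal O\cap\Omega$.

### 3.4 A weighted estimate in the complex collar

We call the parameters $(\tau,N)$ *admissible* if $N\ge2$ and $\sqrt\tau\le N\le\tau$. On $\mathcal R$, define a local length scale $h$ and a weight $\omega$ by

$$h:=\Big(\tau+\frac N\ell\Big)^{-1},\qquad\omega:=\frac{h^2\rho^{\,j+1}}{\rho+h}.$$

For $X=(v,w)\in\mathcal V$, set

$$[X]:=(\kappa\ell)^N\Big(|w|+\frac{|v|}{\omega}\Big),\qquad\|X\|:=|X|_\Omega+\sup_{\mathcal R}\,[X].$$

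By Lemma 3.1, $|v|/\omega$ extends continuously by $0$ at $\rho=0$. Since $N\ge2$, the norm $\|X\|$ is finite. It depends on $(\tau,N)$. As $\tau^2\omega\le1$, we have

$$|X|_{\mathcal O\cap\Omega}\le C\,2^{-N}\|X\|.\tag{15}$$

#### 3.4.1 Rescaling

Consider admissible parameters $(\tau_m,N_m)$ with $N_m\to\infty$, points $p_m=(z_m,\rho_m)\in\mathcal R$, and elements $X_m=(v_m,w_m)\in\mathcal V$. Let $\ell_m$, $h_m$ and $\Lambda_m$ be the values of $\ell$, $h$ and $(\kappa\ell)^{N_m}$ at $p_m$. Put

$$a_m:=N_mh_m/\ell_m,\qquad b_m:=\tau_mh_m,\qquad\text{so that}\quad a_m+b_m=1.$$

Assume that

$$\|X_m\|\le1,\qquad b_m^2\|Y_m\|\le1.\tag{16}$$

We pass to subsequences freely. Thus $p_m\to p_*=(z_*,\rho_*)$, $a_m\to a$, $b_m\to b$, and one of two cases occurs.

- *Boundary case:* $t_m:=\rho_m/h_m\to t_*<\infty$. We set $\rho=h_mt$ with $t\in J:=[0;\infty)$, and we put $r_m:=h_m$ and $\omega_*(t):=t^{j+1}/(1+t)$.
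- *Interior case:* $\rho_m/h_m\to\infty$. We set $\rho=\rho_m+h_mt$ with $t\in J:=\mathbb R$, and we put $t_m=t_*:=0$, $r_m:=\rho_m$ and $\omega_*:=1$.

Take a chart of $\Gamma$ near $z_*$. If $z_*$ is real, take one which commutes with complex conjugation. Write $z=z_m+h_m\zeta$, and define functions of $(\zeta,t)$ by

$$W_m:=\Lambda_mw_m,\qquad V_m:=\Lambda_mh_m^{-2}r_m^{-j}\,v_m.$$

Define $G_m$ and $F_m$ in the same way from $g_m$ and $f_m$. All bounds and limits below are uniform on compact subsets of $\mathbb C^{d-1}\times J$.

The function $\ell$ is Lipschitz and $h_m/\ell_m\le1/N_m$. Hence $\ell/\ell_m=1+O(1/N_m)$. In particular, the points considered lie in $\mathcal R$ for large $m$. Moreover $h/h_m\to1$ and $\omega=(1+o(1))\,h_m^2r_m^j\,\omega_*(t)$. Since also $N_mh_m\le1$, the Arzelà–Ascoli theorem gives a continuous function $\psi$ such that

$$\log\frac{\Lambda_m}{(\kappa\ell)^{N_m}}\longrightarrow\psi(\zeta)+a\varepsilon(t-t_*).$$

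If $N_mh_m\to0$, the factor $\kappa$ does not contribute, and

$$\psi(\zeta)=\lim_{m\to\infty}a_m\,\frac{\ell(z_m,0)-\ell(z_m+h_m\zeta,0)}{h_m}.\tag{17}$$

From (16) we get

$$|W_m|+|V_m|/\omega_*\le(1+o(1))\,e^{\psi(\zeta)+a\varepsilon(t-t_*)}.\tag{18}$$

The same bound, multiplied by $\|Y_m\|$, holds for $|G_m|+|F_m|/\omega_*$. System (3) becomes

$$\left|\begin{array}{rcl}-\Delta_mV_m+b_m^2nV_m-(\rho/r_m)^jq_0W_m&=&b_m^2nF_m\\ -\Delta_mW_m+b_m^2W_m&=&b_m^2G_m,\end{array}\right.\tag{19}$$

where $\Delta_m:=\partial_t^2+h_m\beta\,\partial_t+h_m^2P(z,\rho,h_m^{-1}\partial_\zeta)$.

By the Cauchy inequalities, the derivatives in $\zeta$ of $W_m$ and $V_m/\omega_*$ are bounded. Then (19) shows that $(\partial_t^2+h_m\beta\partial_t)W_m$ and $(\partial_t^2+h_m\beta\partial_t)V_m$ are bounded. On an interval of length one, $\sup|\varphi'|\le2\sup|\varphi|+\sup|\varphi''|$. As $h_m\to0$, the first two derivatives in $t$ of $W_m$ and $V_m$ are bounded.

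In the boundary case, (19) gives more precisely $(\partial_t^2+h_m\beta\partial_t)V_m=O(t^j)$. Since $V_m=\partial_tV_m=0$ at $t=0$, we get $\partial_tV_m=O(t^{j+1})$ and $V_m=O(t^{j+2})$. In both cases we have obtained that

$$W_m\ \text{ and }\ V_m/\omega_*\ \text{ are bounded, together with their first derivatives.}\tag{20}$$

**Lemma 3.4.** *There are $C$ and $N_0$ such that, for admissible parameters with $N\ge N_0$ and for all $X\in\mathcal V$, the locally Lipschitz functions $\rho\mapsto[X](z,\rho)$ satisfy*
$$|\partial_\rho[X]|\le C\,h^{-1}\big(\|X\|+\|Y\|\big)$$
*at each point of $\mathcal R$ where the derivative exists.*

*Proof.* Otherwise, there are sequences as above with $\|X_m\|+\|Y_m\|=1$ and $h_m|\partial_\rho[X_m](p_m)|\to\infty$. The function $[X_m]$ is the sum of $|W_m|$ and $|V_m|/\omega_*$, multiplied by positive factors which equal $1$ at $p_m$. The logarithms of these factors have bounded derivatives in $t$. Indeed, $h\partial_\rho$ applied to $N\log\ell$, to $\log h$ and to $\log(\rho+h)$ is bounded, and so is $h/\rho$ in the interior case. Thus (20) shows that $\partial_t[X_m]$ is bounded at $(0,t_m)$, a contradiction. □

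#### 3.4.2 The main estimate

**Proposition 3.1.** *For every $\theta>0$ there is $\eta\in(0;1]$ with the following property. For admissible parameters with $N\ge1/\eta$, for all $X\in\mathcal V$ and for all $p\in\mathcal R$ such that $Nh(p)\le\eta$,*

$$[X](p)\le\theta\,\|X\|+\eta^{-1}(\tau h(p))^2\,\|Y\|.\tag{21}$$

*Proof.* If the statement is false, there are sequences as in §3.4.1 with

$$\|X_m\|=1,\qquad[X_m](p_m)\ge\theta,\qquad N_mh_m\to0,\qquad b_m^2\|Y_m\|\to0.$$

By (20), we may assume that $W_m\to W$ and $V_m/\omega_*\to V/\omega_*$ locally uniformly. The limits are entire in $\zeta$. At $(0,t_*)$ we have $|W|+|V|/\omega_*\ge\theta$, so $(V,W)\ne(0,0)$. Passing to the limit in (19) gives

$$\left|\begin{array}{rcl}-\partial_t^2V-\mathsf g_{p_*}(\partial_\zeta)V+b^2n(p_*)V&=&q_*(t)\,W\\ -\partial_t^2W-\mathsf g_{p_*}(\partial_\zeta)W+b^2W&=&0.\end{array}\right.\tag{22}$$

In the interior case, $q_*(t)=q_0(p_*)$. In the boundary case, $\rho_*=0$, $q_*(t)=q_0(p_*)\,t^j$, and $V=\partial_tV=0$ at $t=0$. We examine three situations, which together cover all possibilities.

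⋆ AT A ZERO OF THE CONTRAST. Suppose that $\rho_*=0$ and $z_*\in Z$. Since $\ell(p_*)\ge0$ and $s_Z(z_*)=0$, we have $\phi(z_*)\le\delta$. Hence $z_m\in Z'$ and $\rho_m\le\rho_1$ for large $m$.

On $K\times\{\rho_m\}$, we have $h\le1/\tau_m\le2h_m/\ell_m$. So $h^2/(\rho_m+h)$ is there at most $4\ell_m^{-2}$ times its value at $p_m$. Apply (11) to the holomorphic functions $w_m$ and $v_m/\rho^{\,j+1}$ at $\rho=\rho_m$. Using (14), we find

$$[X_m](p_m)\le\ell_m^{N_m}\big(1+4\ell_m^{-2}\big)\le5\cdot2^{2-N_m}\longrightarrow0.$$

This is a contradiction. From now on, we therefore know that $q_0(p_*)\ne0$ in the boundary case.

⋆ WHERE $\mathcal R$ CLOSES ON THE REAL DOMAIN. Suppose that $a>0$ and that $|\operatorname{Im}z_m|/h_m$ is bounded. Then $z_*$ is real, and $\ell_m=N_mh_m/a_m\to0$. The real points $z$ correspond to $\zeta\in\mathbb R^{d-1}+iy_m$, where we may assume $y_m\to y_*$.

We have $|X_m|_\Omega\le1$, and $r_m\ge h_m$ for large $m$. Hence the $\mathrm L^2$ norm of $(V_m,W_m)$ on a fixed bounded part of $(\mathbb R^{d-1}+iy_m)\times J$ is at most $C\Lambda_mh_m^{-A}$, with $A=d/2+j+2$. Admissibility gives $1/h_m\le2N_m^2/\ell_m$, so

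$$\Lambda_mh_m^{-A}\le(C\ell_m)^{N_m}\big(2N_m^2/\ell_m\big)^A\longrightarrow0.$$

Thus $V$ and $W$ vanish on $(\mathbb R^{d-1}+iy_*)\times J$. Being entire in $\zeta$, they vanish identically. This is again a contradiction.

⋆ AT THE OTHER POINTS. It remains to treat the case where $a=0$ or $|\operatorname{Im}z_m|/h_m\to\infty$. We claim that there is $\xi\in\mathbb C^{d-1}$ such that

$$\psi(\zeta)=\operatorname{Re}(i\xi\cdot\zeta),\qquad\operatorname{Re}\mathsf g_{p_*}(\xi)\ge a^2/2.$$

If $a=0$, then $\psi=0$ by (17), and we take $\xi=0$. Otherwise, the second derivatives of $\ell$ are $O(1/|\operatorname{Im}z|)=o(1/h_m)$ at the points involved in (17). The claim then holds with $\xi=a\lim2i\,\partial\ell(z_m)$, by (13).

By (18), $e^{-i\xi\cdot\zeta}V$ and $e^{-i\xi\cdot\zeta}W$ are bounded in $\zeta$ for each $t$. Liouville's theorem gives $V=e^{i\xi\cdot\zeta}V_0(t)$ and $W=e^{i\xi\cdot\zeta}W_0(t)$, with

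$$|V_0(t)|+|W_0(t)|\le C(1+|t|)^je^{\varepsilon|t|}.\tag{23}$$

System (22) reduces to

$$-W_0''+\mu_0^2W_0=0,\qquad-V_0''+\mu_1^2V_0=q_*W_0,$$

where $\mu_0^2=\mathsf g_{p_*}(\xi)+b^2$ and $\mu_1^2=\mathsf g_{p_*}(\xi)+b^2n(p_*)$. Both numbers have real part at least $(a^2+b^2)/2\ge1/4$. We can thus choose the roots so that $\operatorname{Re}\mu_0$ and $\operatorname{Re}\mu_1$ are at least $1/2>\varepsilon$.

In the interior case, (23) forces $W_0=0$ and then $V_0=0$. In the boundary case, it gives $W_0=c\,e^{-\mu_0t}$. The initial conditions then yield

$$V_0(t)=-\frac{c\,q_0(p_*)}{\mu_1}\int_0^t\sinh(\mu_1(t-s))\,s^je^{-\mu_0s}\,ds,$$

so that

$$\lim_{t\to\infty}e^{-\mu_1t}V_0(t)=-\frac{c\,q_0(p_*)\,j!}{2\mu_1(\mu_0+\mu_1)^{j+1}}.$$

By (23), this limit is zero. Since $q_0(p_*)\ne0$, we get $c=0$. In both cases $V=W=0$, which is the final contradiction. □

### 3.5 Proof of the theorem

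Let $\eta_0$ be the number given by Proposition 3.1 for $\theta=1/4$. From now on, we take $N:=\eta_0\tau$. These parameters are admissible for large $\tau$.

**Proposition 3.2.** *There is $C_1\ge1$ such that, for all large $\tau$, the map $1+\tau^{-2}\mathcal L:\mathcal V\to\mathcal V$ has an inverse $\mathtt T$ with $\|\mathtt T\|\le C_1$.*

*Proof.* We have $Nh\le\eta_0$ and $\tau h\le1$ everywhere in $\mathcal R$. Hence (21) gives
$$\sup_{\mathcal R}[X]\le\tfrac14\|X\|+\eta_0^{-1}\|Y\|.$$
For large $\tau$, (5) and (15) give $|X|_\Omega\le\frac14\|X\|+C\|Y\|$. Adding these inequalities, we find $\|X\|\le C_1\|Y\|$. The map is therefore injective. It is also onto, because $\mathcal V$ is spanned by its eigenvectors. □

**Proposition 3.3.** *For every $\theta>0$ there is $C_\theta$ such that, for all large $\tau$, the space $\mathcal V$ has a subspace $\mathcal V_0$ of codimension at most $C_\theta\tau^d$ on which $\|\mathtt T^2A\|\le\theta\|A\|$.*

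*Proof.* For $A\in\mathcal V$, set $Y=(f,g)=\mathtt TA$ and $X=(v,w)=\mathtt TY$. Fix $\gamma\in(0;1)$. We impose $O(\tau^d)$ linear conditions on $A$, where the implied constant may depend on $\gamma$. The constants $C$ below depend neither on $\gamma$ nor on $\tau$. Assume $\|A\|=1$, so that $\|X\|$ and $\|Y\|$ are at most $C_1^2$.

⋆ THE REAL DOMAIN. Cover $\Omega$ by $O(\tau^d)$ cubes of a grid of step $\gamma/\tau$. We require that $v$, $f$ and $\chi_0w$, extended by zero, have mean zero on each cube. Apply (4) to the pairs $(X,Y)$ and $(Y,A)$. The Poincaré inequality gives
$$\tau^2\|v\|_\Omega+\tau^2\|f\|_\Omega+\|\chi_0w\|_\Omega\le C\gamma.$$
By (6) and (15), it follows that $|X|_\Omega\le C\sqrt\gamma$ for large $\tau$.

⋆ THE PART OF $\mathcal R$ WHERE $\ell$ IS SMALL. We have $Nh\le\ell$ and $\tau h\le\ell/\eta_0$. Apply Proposition 3.1 with $\gamma$ in place of $\theta$. It provides $\ell_1\in(0;1)$, independent of $\tau$, such that $[X]\le C\gamma$ on $\{0<\ell\le\ell_1\}$ for large $\tau$. No condition on $A$ is needed here.

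⋆ THE REST OF $\mathcal R$. Choose finitely many coordinate polydiscs $\mathcal D\subset\Gamma$, on each of which $\ell(\cdot,0)$ oscillates by at most $\ell_1/2$, and such that the concentric polydiscs $\frac12\mathcal D$ cover $\{\ell(\cdot,0)\ge\ell_1\}$. Let $L$ be a constant to be chosen. For each multiple $\rho'\in[0;\rho_0)$ of $\gamma\ell_1/\tau$, we require that $v(\cdot,\rho')$ and $w(\cdot,\rho')$ vanish to order $\lceil L\tau\rceil$ at the centres of the polydiscs. Since $\Gamma$ has complex dimension $d-1$, this makes $O(\tau)\,O(\tau^{d-1})$ conditions.

Let $(z,\rho)$ satisfy $\ell(z,\rho)\ge\ell_1$, with $z\in\frac12\mathcal D$. Let $\rho'$ be the largest of our multiples such that $\rho'\le\rho$. On the segment from $(z,\rho')$ to $(z,\rho)$, we have $1/h\le2\tau/\ell_1$. Lemma 3.4 therefore gives
$$[X](z,\rho)\le[X](z,\rho')+C\gamma.$$
On $\mathcal D\times\{\rho'\}$ we have $\ell\ge\ell_1/2$. The weights of $|w|$ and $|v|/\rho^{\,j+1}$ in $[X]$ thus vary there by a factor at most $e^{L_0\tau}$, where $L_0$ depends on $\ell_1$ but not on $\tau$ or $L$. The Schwarz lemma yields
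$$[X](z,\rho')\le2\,e^{L_0\tau}\,2^{-L\tau}C_1^2.$$
With $L=2L_0+1$, this is at most $\gamma$ for large $\tau$.

Altogether $\|X\|\le C\sqrt\gamma$. It remains to choose $\gamma$ small. □

*Proof of Theorem 3.1.* Apply Proposition 3.3 with $\theta=1/24$. Let $\tau_0$ be such that Propositions 3.2 and 3.3 hold for $\tau\ge\tau_0$, and set $\tau=\max(\tau_0,2R)$.

Let $\mathcal W\subset\mathcal V$ be spanned by $M<\infty$ independent eigenvectors of $\mathcal L$ associated with wave numbers $0<|k|\le R$. This space is invariant under $\mathtt T^2$, whose eigenvalues on it have modulus
$$|1+k^2/\tau^2|^{-2}\ge16/25>1/2.$$
The subspace $\mathcal W_0=\mathcal W\cap\mathcal V_0$ has codimension $s\le C\tau^d$ in $\mathcal W$.

Set $r=1/(8C_1^2)$. The unit ball of $\mathcal W/\mathcal W_0$ contains an $r$-net with at most $(3/r)^{2s}$ points. Lift them to points $A_l$ of the closed unit ball $\mathcal B$ of $\mathcal W$. Every $A\in\mathcal B$ can be written $A=A_l+A'+A''$, with $\|A'\|\le r$, $A''\in\mathcal W_0$ and $\|A''\|\le3$. Hence

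$$\|\mathtt T^2A-\mathtt T^2A_l\|\le C_1^2r+3\theta=1/4.$$

So $\mathtt T^2\mathcal B$ is covered by at most $(3/r)^{2s}$ translates of $\frac14\mathcal B$. Comparing volumes in real dimension $2M$, we obtain

$$2^{-2M}\le\big|\det\mathtt T^2|_{\mathcal W}\big|^2\le(3/r)^{2s}\,4^{-2M}.$$

Therefore $M\le s\log_2(3/r)\le C(1+R)^d$. Eigenspaces of $\mathcal L$ for distinct values of $k^2$ are linearly independent, and each $k^2$ comes from two values of $k$. This proves (2). □

## 4 Consequences for scattering

### 4.1 Far field operator and photoacoustic data

The far field operator maps the density of a Herglotz wave to the far field pattern of the corresponding scattered field.

**Corollary 4.1.** *Assume $(\mathscr H_q)$ and that $\mathbb R^d\setminus\overline\Omega$ is connected. The kernel of the far field operator has finite dimension for every $k>0$. This operator is injective with dense range, except for a set of wave numbers which has at most $C(1+R)^d$ points in $(0;R]$.*

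*Proof.* If the far field pattern vanishes, the scattered field vanishes outside $\Omega$, by Rellich's lemma and analyticity. Since a Herglotz wave determines its density, the kernel embeds in $\mathcal E_k(\mathbb R^d)$. By reciprocity, injectivity is equivalent to density of the range [11]. We conclude with Theorem 3.1. □

Finch and Hickmann [13] related transmission eigenvalues to the recovery of a sound speed when the source is unknown. The eigenfunctions which arise in their argument are defined in the whole space, so Theorem 3.1 is sufficient for it. We obtain that no source in our medium can imitate a source in the homogeneous one.

**Corollary 4.2.** *Assume $(\mathscr H_q)$. Let $U$ and $W$ solve $n\,\partial_t^2U=\Delta U$ and $\partial_t^2W=\Delta W$ in $\mathbb R^d\times(0;\infty)$, with zero initial velocities and compactly supported initial values $f,g\in \mathrm L^2(\mathbb R^d)$. If $U=W$ outside $\overline\Omega$ for all $t>0$, then $f=g=0$.*

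*Proof.* Let $\mathcal A=-n^{-1}\Delta$, which is selfadjoint in $\mathrm L^2(n\,dx)$. Then $U=\cos(t\sqrt{\mathcal A})f$ and $W=\cos(t\sqrt{-\Delta})g$. Taking cosine transforms, we see that $\varphi(\sqrt{\mathcal A})f=\varphi(\sqrt{-\Delta})g$ outside $\overline\Omega$ for all $\varphi\in\mathscr C_0^\infty(0;\infty)$.

By the limiting absorption principle [4], both resolvents, acting from compactly supported $\mathrm L^2$ data to $\mathrm H^2_{\rm loc}$, have continuous boundary values on each side of $(0;\infty)$. Stone's formula gives

$$\varphi(\sqrt{\mathcal A})f=\int\varphi(k)\,u_k\,dk,\qquad\varphi(\sqrt{-\Delta})g=\int\varphi(k)\,w_k\,dk.$$

Here $u_k,w_k\in \mathrm H^2_{\rm loc}(\mathbb R^d)$ depend continuously on $k>0$ and solve the two equations of (1) in $\mathbb R^d$. They coincide outside $\overline\Omega$, so their restrictions form an element of $\mathcal E_k(\mathbb R^d)$.

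By Theorem 3.1 and continuity, $u_k=w_k=0$ in $\Omega$ for all $k>0$. By analyticity, $w_k=0$ in $\mathbb R^d$, and then $u_k=0$ in $\mathbb R^d$ as well. Neither operator has the eigenvalue $0$, so $f=g=0$. □

⋄ EXAMPLE 1. Sign changes do not exclude non-scattering. Let $\Omega$ be the unit ball, let $0<k<\pi/2$, and let $p\neq0$ be a real polynomial. Set
$$w=\cos(kx_1),\qquad u=w+t(1-|x|^2)^2p(x),\qquad n=-\frac{\Delta u}{k^2u}.$$
For small $t\ne0$, the function $n$ is positive and analytic on $\overline\Omega$, and $w$ is not scattered. On $\partial\Omega$ we have $q=-8tp/(k^2w)$. Thus $\Sigma$ can be any real algebraic subset of the sphere, and Theorem 3.1 applies to all these media.

⋄ EXAMPLE 2. The planar configuration in which Fredholmness can be lost in [9, §3.2] does not satisfy $(\mathscr H_q)$. There, $n$ takes two values $n_1\ne n_2$ in two sectors which meet at a point $O$ of a flat part of the boundary. This case is settled by the corner argument of [12], which shows that every incident wave is scattered.

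Indeed, suppose that $w\neq0$ is not scattered. As in Lemma 3.1, the restrictions $u_1,u_2$ of $u$ to the sectors extend analytically near $O$, with the Cauchy data of $w$ on $\partial\Omega$. In particular $u_2\not\equiv0$. The difference $u_1-u_2$ has zero Cauchy data on both sides of the first sector, and
$$(\Delta+k^2n_1)(u_1-u_2)=k^2(n_2-n_1)u_2.$$
Its first non zero Taylor term $Q$ at $O$ also has zero Cauchy data, so it is not harmonic. Hence $\Delta Q$ is a non zero multiple of the first Taylor term of $u_2$, which is a homogeneous harmonic polynomial. This is possible only if the sector is a half plane (see [18, Theorem 3]).

### 4.2 Discreteness can be lost when $q$ is only smooth

We end with an elementary construction which shows that some hypothesis like $(\mathscr H_q)$ is needed.

**Proposition 4.1.** *There is a non zero radial $q\in\mathscr C_0^\infty(\mathbb R^d)$, with $|q|<1/2$, whose non-scattering wave numbers for Herglotz waves are dense in $(0;\infty)$.*

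*Proof.* Let $\mathcal F$ be the Baire space of smooth real radial functions which are supported in the closed unit ball and satisfy $|q|<1/2$. For $l\in\mathbb N$, let $U_l(r;k,q)$ be the regular solution of
$$U''+(2l+d-1)\,r^{-1}U'+k^2(1+q)U=0,\qquad U(0)=1.$$
The associated Volterra equation shows that $U_l=1+O(1/l)$ on $[0;1]$, uniformly for bounded $k$ and $q$. By separation of variables and Green's formula, $k>0$ is a non-scattering wave number as soon as

$$D_l(k,q):=\int_0^1q(r)\,U_l(r;k,q)\,U_l(r;k,0)\,r^{2l+d-1}\,dr=0.$$

For an open interval $I\subset(0;\infty)$, let $\mathcal F_I$ be the open set of those $q\in\mathcal F$ for which some $D_l(\cdot,q)$ takes both signs on $I$. If every $\mathcal F_I$ is dense, Baire's theorem gives the result.

The non zero $q\in\mathcal F$ supported in a ball of radius $r_1<1$ are dense in $\mathcal F$. Take such a $q$, a point $k_0\in I$, a small $t_0>0$, and a smooth radial $b\ge0$, $b\not\equiv0$, supported in $\{r_1<r<1\}$. For large $l$, we have $\pm D_l(k_0,q\pm t_0b)>0$. So the analytic function $t\mapsto D_l(k_0,q+tb)$ changes sign at some $t_1\in(-t_0;t_0)$.

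If $D_l(\cdot,q+t_1b)$ vanishes on $I$, it vanishes for all $k$ by analyticity, and $q+t_1b$ is the required contrast. Otherwise $D_l(k_1,q+t_1b)\ne0$ for some $k_1\in I$. For $t$ close to $t_1$ on the appropriate side, $D_l(k_0,q+tb)$ and $D_l(k_1,q+tb)$ then have opposite signs, so $q+tb\in\mathcal F_I$. Thus either we have already found the contrast, or every $\mathcal F_I$ is dense. □
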